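\documentclass[11pt]{amsart}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Kah}{\operatorname{Kah}}
\newcommand{\Psef}{\operatorname{Psef}}

\title{A pencil of quintics and the sign of total scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sha and Wang proved that in each complex dimension $n\ge3$ some uniruled projective manifold carries only K\"ahler metrics of negative total scalar curvature, although it has a Riemannian metric of positive scalar curvature. We give a short proof of their theorem. The threefold we use is a compactification of $\C^3$ fibred in quintic surfaces. The sign is read off from one meromorphic $3$-form and the Hodge index theorem on one fibre, without determining the second cohomology or the K\"ahler cone.
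\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold with $\dim_\C X=n$, and write $\Kah(X)$ and $\Psef(X)$ for its K\"ahler and pseudoeffective cones. Every K\"ahler form $\omega$ in a class $\alpha\in\Kah(X)$ satisfies
\[
 \int_X\operatorname{Scal}(\omega)\,\omega^n=-2\pi n\,K_X\cdot\alpha^{n-1}.
\]
If this number is positive for some $\alpha$, then $K_X\notin\Psef(X)$. Boucksom, Demailly, P\u{a}un and Peternell \cite[Corollary~0.3]{BDPP13} proved that a projective manifold satisfies $K_X\notin\Psef(X)$ exactly when it is uniruled, and Ou \cite{Ou25} removed the projectivity assumption. So positive total scalar curvature forces uniruledness, as Heier and Wong \cite{HW12} showed in the projective case.

For surfaces the implication can be reversed. Yau \cite{Yau74} obtained K\"ahler metrics of positive total scalar curvature on all uniruled surfaces, and by Brown \cite{Brown} the scalar curvature can be made positive everywhere. The following statement was proposed for arbitrary dimension.

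\begin{conjecture}[Yang {\cite[Conjecture~4.7]{Yang19}}]\label{conj:yang}
For compact K\"ahler manifolds, uniruledness is equivalent to the existence of a K\"ahler metric whose total scalar curvature is positive.
\end{conjecture}

Sha and Wang disproved Conjecture~\ref{conj:yang}. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Sha--Wang {\cite[Theorem~1.2]{SW26}}]\label{thm:A}
In each complex dimension $n\geq3$ there is a smooth projective variety $X$ with the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
  \item $X$ is uniruled, that is, $K_X\notin\Psef(X)$;
  \item all classes $\alpha\in\Kah(X)$ satisfy $K_X\cdot\alpha^{n-1}>0$;
  \item some Riemannian metric on $X$ has positive scalar curvature.
\end{enumerate}
\end{theorem}

The threefold of \cite{SW26} is a $(\mathbb Z/3)^3$-cover of a specially chosen toric threefold. Property (ii) is proved there by computing $H^{1,1}$ of the cover through eigensheaves and vanishing theorems, together with the cones and the intersection form of the base. A rational threefold with property (ii) has since been announced by Lee \cite{Lee26}. We know of that preprint only through its mention in \cite{Zhang26}, so we cannot compare the arguments. Our threefold is also rational, and we claim no priority for this feature.

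We construct a threefold $Z\to\PP^1$ whose canonical divisor has the form
\[
 K_Z\sim D_1+\dots+D_5-F+R,\qquad R\geq0.
\]
Here the fibre $F$ is a quintic surface, and the $D_i$ are copies of the Hirzebruch surface $\mathbb F_1$ which meet $F$ in five coplanar lines. If a K\"ahler class $\alpha$ has degrees $a_1,\dots,a_5$ on these lines, then $D_i\cdot\alpha^2>a_i^2$, whereas $F\cdot\alpha^2\le\sum a_i^2$. This gives (ii) for $n=3$. The two remaining steps follow \cite[Section~3]{SW26}: we obtain (iii) from the Gromov--Lawson theorem, and we reach higher dimensions by taking a product with an abelian variety.

\vspace{2mm}

\noindent\textbf{Statement on the use of AI.}
The construction and the text were produced by Claude, an AI model. No step of the proof depends on a computer calculation.

\section{The quintic pencil and its twisted compactification}\label{sec:threefold}

This section produces the threefold $Z$. We start from a pencil of quintic surfaces and replace its member at infinity. We then find a canonical divisor of the resulting threefold and estimate its volume in Proposition~\ref{prop:positive}.

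\subsection{A quintic with five coplanar lines}
Let $[x:y:z:w]$ be homogeneous coordinates on $\PP^3$, and put
\[
 q:=x^4w+y^5+z^5,\qquad S:=\{q+w^5=0\},\qquad \Pi:=\{w=0\}.
\]
The partial derivatives $4x^3w$, $5y^4$, $5z^4$, $x^4+5w^4$ of $q+w^5$ have no common zero in $\PP^3$, so $S$ is smooth. The plane $\Pi$ cuts out on $S$ the sum of the five lines
\[
 \ell_i:=\{w=0,\ z=\zeta_iy\},\qquad 1\le i\le5,
\]
where $\zeta_1,\dots,\zeta_5$ are the fifth roots of $-1$.

Since $K_{\PP^3}\sim\Pi-S$, there is a meromorphic $3$-form $\Omega$ on $\PP^3$ with divisor $\Pi-S$. After scaling, it is given in the chart $x=1$ by
\begin{equation}\label{eq:Omega}
 \Omega=\frac{w\,dw\wedge dy\wedge dz}{w+y^5+z^5+w^5}.
\end{equation}

\subsection{Construction of the threefold}\label{sec:construction}
We use the classical device of changing one fibre of a family by a diagonal substitution. Glue two copies of $\C\times\PP^3$ along $\C^*\times\PP^3$ by
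\begin{equation}\label{eq:glue}
 \bigl(t,[x:y:z:w]\bigr)\longmapsto\bigl(s,[x:ty:tz:t^5w]\bigr),\qquad s=1/t.
\end{equation}
The result $P$ is the projectivization of a sum of four line bundles on $\PP^1$, so it is a projective manifold. The substitution \eqref{eq:glue} turns $q+sw^5$ into $t^5(q+t^{19}w^5)$. Hence
\[
 Y_0:=\{q+sw^5=0\}\quad\text{in the $s$-chart},\qquad
 Y_\infty:=\{q+t^{19}w^5=0\}\quad\text{in the $t$-chart}
\]
glue to a closed hypersurface $Y\subset P$.

Where $w\ne0$, the equation of $Y_0$ can be solved for $s$. Thus the projection $Y_0\to\PP^3$ restricts to an isomorphism
\begin{equation}\label{eq:U}
 U:=Y_0\cap\{w\neq0\}\xrightarrow{\ \sim\ }\PP^3\setminus\Pi=\C^3.
\end{equation}
The complement $Y\setminus U$ consists of the surface $\{t=q=0\}$ over $s=\infty$ and the five surfaces
\[
 D_i:=\{w=0,\ z=\zeta_iy\},
\]
which have the same equations in both charts. As $Y$ has pure dimension three, $U$ is dense in $Y$, and $Y$ is irreducible. By \eqref{eq:glue}, each $D_i$ is a $\PP^1$-bundle over $\PP^1$ with transition map $[x:y]\mapsto[x:ty]$. Therefore
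\begin{equation}\label{eq:F1}
 D_i\simeq\PP\bigl(\cO_{\PP^1}\oplus\cO_{\PP^1}(1)\bigr)=\mathbb F_1.
\end{equation}
Let $F:=\{1\}\times S\subset Y_0$ be the fibre over $s=1$. The line $\ell_i\subset F$ is then a fibre of the ruling of $D_i$.

In either chart, the derivatives of the equation of $Y$ with respect to $w,y,z$ restrict on $\{w=0\}$ to $x^4,5y^4,5z^4$. So $Y$ is smooth along every $D_i$, as well as on $U$, and its smooth locus contains $U$, $F$ and $D_1,\dots,D_5$. By Hironaka's theorem \cite{Hir64}, there are a smooth projective threefold $Z$ and a birational morphism
\[
 Z\longrightarrow Y
\]
which is an isomorphism over the smooth locus of $Y$. Any such resolution will do. We regard $U$, $F$ and the $D_i$ as subsets of $Z$, and $s$ as a morphism $Z\to\PP^1$. Then
\begin{equation}\label{eq:boundary}
 Z\setminus U=D_1\cup\dots\cup D_5\cup s^{-1}(\infty).
\end{equation}

\subsection{The canonical divisor}
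Let $\varphi\colon Z\dashrightarrow\PP^3$ be the birational map given by the projection $Y_0\to\PP^3$.

\begin{lemma}\label{lem:canonical}
There is an effective divisor $R$ on $Z$ such that
\[
 K_Z\sim\operatorname{div}(\varphi^*\Omega)=D_1+\dots+D_5-F+R.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:U}, the divisor of $\varphi^*\Omega$ on $U$ is $-F$. It remains to consider the components of \eqref{eq:boundary}.

A general point of $D_i$ lies in $Y_0$ and has $x=1$, $z\neq0$ and $s\neq1$. Near it, $Y_0$ is given by $w+y^5+z^5+sw^5=0$. Thus $(w,y,s)$ are local coordinates on $Z$, in which $D_i=\{w=0\}$, and we have
\[
 w+y^5+z^5+w^5=(1-s)w^5,\qquad
 5z^4\,dw\wedge dy\wedge dz=-w^5\,dw\wedge dy\wedge ds.
\]
Substituting in \eqref{eq:Omega} gives
\[
 \varphi^*\Omega=\frac{w\,dw\wedge dy\wedge ds}{5(s-1)z^4},
\]
which vanishes to order one along $D_i$.

Now let $E$ be a prime divisor contained in $s^{-1}(\infty)$. We must show that $\varphi^*\Omega$ has no pole along $E$. Since $Z$ is smooth, $\varphi$ is holomorphic outside a subset of codimension at least two, and in particular near a general point $e\in E$. If $\varphi(e)\notin S$, then $\varphi^*\Omega$ is holomorphic at $e$.

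Suppose that $\varphi(e)\in S$, and work in an affine chart of $\PP^3$ around this point. As $S$ is smooth, a local equation $g$ of $S$ is part of a coordinate system. Hence, near $\varphi(e)$,
\[
 \Omega=w\,\frac{dg}{g}\wedge\beta
\]
for a holomorphic $2$-form $\beta$. The logarithmic derivative $\varphi^*(dg/g)$ has at most a simple pole along $E$. On the other hand, the equation of $Y_0$ gives $(\varphi^*w)^5=-s^{-1}\varphi^*q$, so $\varphi^*w$ vanishes along $E$. This zero cancels the pole.
\end{proof}

\subsection{Positivity against K\"ahler classes}
We now compare the volumes of the divisors in Lemma~\ref{lem:canonical}.

\begin{proposition}\label{prop:positive}
Every $\alpha\in\Kah(Z)$ satisfies $K_Z\cdot\alpha^2>0$.
\end{proposition}

\begin{proof}
Let $\sigma_i$ be the negative section of $D_i\simeq\mathbb F_1$, and set
\[
 a_i:=\alpha\cdot\ell_i>0,\qquad b_i:=\alpha\cdot\sigma_i>0.
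\]
The classes $\sigma_i,\ell_i$ form a basis of $H^2(D_i,\R)$, and on $D_i$ we have $\sigma_i^2=-1$, $\sigma_i\cdot\ell_i=1$ and $\ell_i^2=0$. Hence $\alpha|_{D_i}=a_i\sigma_i+(a_i+b_i)\ell_i$, and
\begin{equation}\label{eq:lower}
 D_i\cdot\alpha^2=a_i^2+2a_ib_i.
\end{equation}

On the quintic $F$, the class $h=\ell_1+\dots+\ell_5$ is the hyperplane class, so $h^2=5$. The Hodge index theorem \cite[\S IV.2]{BHPV} gives $(h^2)(\gamma^2)\le(h\cdot\gamma)^2$ for every $\gamma\in H^{1,1}(F,\R)$. Taking $\gamma=\alpha|_F$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:upper}
 F\cdot\alpha^2\le\frac15\Bigl(\sum_{i=1}^5a_i\Bigr)^2\le\sum_{i=1}^5a_i^2.
\end{equation}

Finally, $R\cdot\alpha^2\geq0$ because $R$ is effective. Lemma~\ref{lem:canonical}, \eqref{eq:lower} and \eqref{eq:upper} now give
\[
 K_Z\cdot\alpha^2\ \geq\ \sum_{i=1}^5D_i\cdot\alpha^2-F\cdot\alpha^2\ \geq\ 2\sum_{i=1}^5a_ib_i\ >\ 0.\qedhere
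\]
\end{proof}

\begin{remark}
The purpose of the twist \eqref{eq:glue} is to achieve \eqref{eq:F1}. In the untwisted pencil, $\ell_i$ sweeps out the product $\PP^1\times\ell_i$, and for this surface the term $a_i^2$ is missing from \eqref{eq:lower}.
\end{remark}

\section{Proof of Theorem \ref{thm:A}}

The threefold $Z$ is rational by \eqref{eq:U}, and it has property (ii) by Proposition~\ref{prop:positive}. We first check (iii) for $Z$ and then raise the dimension.

\begin{proposition}\label{prop:topology}
The threefold $Z$ of Section~\ref{sec:construction} has trivial fundamental group, is not spin, and carries a Riemannian metric of positive scalar curvature.
\end{proposition}

\begin{proof}
The complement of $U\simeq\C^3$ in $Z$ is an analytic subset of real codimension two. Every loop in $Z$ can therefore be moved into $U$, and $\pi_1(Z)=1$.

The fibre $F\simeq S$ has trivial normal bundle, so adjunction gives $K_Z|_F\simeq K_S\simeq\cO_S(1)$. Thus $K_Z\cdot\ell_1=1$, and $w_2(Z)=c_1(Z)\bmod2$ is nonzero.

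By Gromov and Lawson \cite[Corollary~C]{GL80}, every closed simply connected non-spin manifold of real dimension at least five has a metric of positive scalar curvature. This applies to $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $A$ be an abelian variety of dimension $n-3$ (a point if $n=3$), and put
\[
 X:=Z\times A,
\]
with projections $p_Z$ and $p_A$. This is a smooth projective variety of dimension $n$.

\vspace{2mm}

(i) Since $X$ is birational to $\PP^3\times A$, it is uniruled. Equivalently, $K_X\notin\Psef(X)$, by \cite[Corollary~0.3]{BDPP13}.

\vspace{2mm}

(ii) Let $\alpha\in\Kah(X)$. Proposition~\ref{prop:topology} gives $H^1(Z,\R)=0$, so by the K\"unneth formula $\alpha=p_Z^*\alpha_Z+p_A^*\alpha_A$. The classes $\alpha_Z$ and $\alpha_A$ are the restrictions of $\alpha$ to $Z\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times A$, and so they are K\"ahler. As $K_X=p_Z^*K_Z$, Proposition~\ref{prop:positive} yields
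\[
 K_X\cdot\alpha^{n-1}=\binom{n-1}{2}\,\bigl(K_Z\cdot\alpha_Z^2\bigr)\int_A\alpha_A^{\,n-3}>0.
\]

(iii) The product of the metric from Proposition~\ref{prop:topology} with a flat metric on $A$ has positive scalar curvature.
\end{proof}

\begin{thebibliography}{BDPP13}

\bibitem[BHPV04]{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact complex surfaces}, second edition, Springer, Berlin, 2004.

\bibitem[BDPP13]{BDPP13}
S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell,
\emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension},
J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[Bro24]{Brown}
G.~M.~Brown,
\emph{The sign of scalar curvature on K\"ahler blowups}, arXiv:2405.12189.

\bibitem[GL80]{GL80}
M.~Gromov and H.~B.~Lawson, Jr.,
\emph{The classification of simply connected manifolds of positive scalar curvature},
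Ann. of Math. (2) \textbf{111} (1980), 423--434.

\bibitem[HW12]{HW12}
G.~Heier and B.~Wong,
\emph{Scalar curvature and uniruledness on projective manifolds},
Comm. Anal. Geom. \textbf{20} (2012), 751--764.

\bibitem[Hir64]{Hir64}
H.~Hironaka,
\emph{Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II},
Ann. of Math. (2) \textbf{79} (1964), 109--203, 205--326.

\bibitem[Lee26]{Lee26}
Lee, preprint on Hexagonmath, 2026, \url{https://hexagonmath.org/2612.03678v1}.

\bibitem[Ou25]{Ou25}
W.~Ou,
\emph{A characterization of uniruled compact K\"ahler manifolds}, arXiv:2501.18088.

\bibitem[SW26]{SW26}
Z.~Sha and J.~Wang,
\emph{Uniruledness and the sign of total scalar curvature}, arXiv:2609.26640.

\bibitem[Yan19]{Yang19}
X.~Yang,
\emph{Scalar curvature on compact complex manifolds},
Trans. Amer. Math. Soc. \textbf{371} (2019), 2073--2087.

\bibitem[Yau74]{Yau74}
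S.-T.~Yau,
\emph{On the curvature of compact Hermitian manifolds},
Invent. Math. \textbf{25} (1974), 213--239.

\bibitem[Zha26]{Zhang26}
S.~Zhang,
\emph{Positive holomorphic sectional curvature on rational surfaces}, arXiv:2606.23333.

\end{thebibliography}

\end{document}
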